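\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\w}{\mathbf w}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title[Invariant measures for adic transformations: a short proof]
{A short proof of the classification of invariant measures for adic
transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Talet have classified the ergodic measures, finite or
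infinite, on a Bratteli diagram of finite rank which are positive and
finite on some subdiagram. Their proof uses a nonstationary Frobenius
normal form, a nonstationary Frobenius--Victory theorem and a covering
diagram. We give a self-contained proof which uses none of these, and
which needs neither telescoping nor induction on the rank. By the
pigeonhole principle, a diagram of rank $d$ has at most $d$ orbit
closures. In each of them, one suitably chosen vertex generates a
maximal primitive subdiagram. The classification follows, and block
triangular form and the Frobenius--Victory theorem for diagrams become
corollaries.
\end{abstract}

\keywords{adic transformation, Bratteli diagram, finite rank, infinite
invariant measure}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stationary setting}

The dyadic odometer is the adic transformation of the Bratteli diagram
with one vertex and two edges at each level. Its only invariant
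probability measure gives mass $2^{-n}$ to each cylinder of length $n$.
If we add a third edge at each level, we obtain the triadic odometer,
inside which the dyadic measure can be spread along orbits. The result,
a model for the Integer Cantor Set of \cite{F}, is an ergodic measure
which is infinite on every nonempty open set. So even a very simple
diagram carries natural measures which cannot be recognized from their
values on cylinders.

For a diagram given by a single, possibly reducible, matrix, the
ergodic measures which are positive and finite on some open set were
determined by Bezuglyi, Kwiatkowski, Medynets and Solomyak
\cite{BKMS10}. They come from the diagonal blocks of the Frobenius
normal form, and the Frobenius--Victory theorem decides which of them
have finite mass.

\subsection{The nonstationary setting}

Now let the matrix vary with the level, its size remaining bounded. The
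main theorem of Fisher and Talet \cite[Theorem 5.3]{FT} covers this
case, and includes measures like the one just described. In brief:
\begin{itemize}
\item every ergodic measure is the invariant extension of an ergodic
measure on an eventually unique maximal primitive subdiagram;
\item it is positive and finite on some open set exactly when it is
finite on that subdiagram;
\item if it is positive and finite on an arbitrary subdiagram, it is
described there by an extreme eigenvector sequence, and its total mass
is finite exactly when that sequence is \emph{distinguished}.
\end{itemize}
Our purpose is to give a short proof of this theorem, which is stated
in full as Theorem \ref{t:main}. As in \cite{FT}, invariance refers to
the group of finite coordinate changes, so no order on the edges is
needed. Two points in the statement require care. Maximality has to be
understood up to finitely many edges, and the clause on conservativity
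has an exception for certain atomic measures. Example
\ref{ex:degenerate} shows that both provisos are necessary.

\subsection{Outline of \texorpdfstring{\cite{FT}}{the original proof}}

The original argument has five steps.

\smallskip\noindent
$(1)$ Finite invariant measures correspond to eigenvector sequences,
and a measure on a subdiagram extends to the \emph{adic tower} over it.

\smallskip\noindent
$(2)$ The vertices are divided into primitive streams and a pool. After
reordering and telescoping, the matrices are in Frobenius normal form.

\smallskip\noindent
$(3)$ A Frobenius--Victory theorem is proved for two diagonal blocks,
and then by induction for any number of blocks.

\smallskip\noindent
$(4)$ The measures are classified for diagrams in normal form, and the
result is carried back to the original diagram.

\smallskip\noindent
$(5)$ A general subdiagram is made into a diagonal block of a larger
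diagram, the \emph{canonical cover}, to which the previous steps are
applied.

\subsection{Outline of this paper}

These steps change as follows.

\smallskip\noindent
$(\wt 1)$ We keep this standard material, and prove what we need of it
in \S\ref{s:measures}.

\smallskip\noindent
$(\wt 2)$ To an infinite path we attach its \emph{past}, the set of
vertices from which it can be reached. Paths with different pasts are
eventually disjoint, so there are only finitely many pasts. Each past
$P$ therefore contains a vertex $v$ lying only in pasts which contain
$P$. The paths from $v$ to $P$ form the primitive subdiagram we want.
This is Theorem \ref{t:components}, whose proof is the new part of the
paper.

\smallskip\noindent
$(\wt 3)$ The limit which defines a distinguished sequence is the tower
measure of a cylinder (\S\ref{s:dist}). No further linear algebra is
needed.

\smallskip\noindent
$(\wt 4)$ The classification (\S\ref{s:main}) is then read off on the
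original diagram.

\smallskip\noindent
$(\wt 5)$ Since $(\wt 3)$ holds for every subdiagram, there is no need
for a cover.

\smallskip
Apart from basic measure theory and compactness, the proof uses no
outside result. The Appendix recovers triangular form and the
Frobenius--Victory theorem, and is not needed for the classification.

\subsection{Comparison with other papers in the literature}

The closest earlier work is \cite{BKMS13}, which has the shortest
previous proof of triangular form known to us. In Theorem 2.6 there,
one finds the minimal components, finite in number by
\cite[Proposition 4.6]{BKM}, removes them, and repeats with a diagram
of smaller rank, telescoping along the way. Theorem 3.3 there then
classifies, for aperiodic diagrams, the nonatomic ergodic measures
which are positive and finite on a clopen set. These statements concern
a telescoped diagram, and do not include maximality or eventual
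uniqueness in the original one. Our counting argument descends from an
observation in that proof, that distinct minimal components eventually
use disjoint sets of vertices. This fails for general orbit closures,
which may be nested, but it holds for single paths generating them.
That is what lets us find all the components at once.

Pasts themselves are not new. They are the vertex sets which Bratteli
\cite{Br} associates to primitive ideals, and are called maximal tails
in the theory of graph algebras \cite{BPRS}, where passing to the
descendants of one vertex is also a familiar device. For their relation
to orbit closures see \cite{BCS}, and for the ends of a Bratteli
diagram see \cite[\S 8]{Th}. In \cite[\S 3]{FT} the orbit closures are
listed as a consequence of the normal form; we proceed in the opposite
order.

Lemma \ref{l:finite} is essentially \cite[Theorem 2.9]{BKMS10}. The
extension of a measure from a subdiagram, and the expression of its
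total mass as an increasing limit, appear in \cite[\S 3]{BKMS13}.
Necessary and sufficient conditions for this mass to be finite are
given in \cite{BKK} for vertex subdiagrams and in \cite{ABKK} also for
edge subdiagrams. Proposition \ref{p:dist} is the same computation,
made one cylinder at a time.

\section{Invariant measures on diagrams and towers}\label{s:measures}

\subsection{Diagrams and subdiagrams}

A \emph{Bratteli diagram} $N$ consists of disjoint finite nonempty sets
$\A_n$, $n\geq0$, of vertices of \emph{level} $n$, and of finitely many
edges from $\A_n$ to $\A_{n+1}$ for each $n$. These edges are counted
by an $\A_n\times\A_{n+1}$ matrix $N_n$. The \emph{rank} of $N$ is
$\liminf_n\#\A_n$; it is finite if the alphabets $\A_n$ have bounded
size.

We write $\Sigma_N$ for the compact space of infinite edge paths
starting at level $0$, and $\Sigma_N(a)$ for the space of those
starting at a vertex $a$. The vertex of level $n$ on a path $x$ is
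$x(n)$. An \emph{initial path} is a finite path $p$, possibly of length
zero, starting at level $0$. Its last vertex is $p^+$. For
$F\subseteq\Sigma_N(p^+)$ we put $pF=\{pt:t\in F\}$. The
\emph{cylinders} $[p]_N=p\,\Sigma_N(p^+)$ are a base for the topology.

A diagram is \emph{reduced} if each vertex and edge lies on a path in
$\Sigma_N$, that is, if no $N_n$ has a zero row or column. A
\emph{subdiagram} $N\leq\wh M$ is obtained from $\wh M$ by deleting
vertices and edges. \emph{All diagrams and subdiagrams below are
reduced.} Nothing is lost by this, as deleting whatever lies on no
path in $\Sigma_N$ does not change $\Sigma_N$.

The countable group $\FC_N$ of \emph{finite coordinate changes} is
generated by the homeomorphisms which, for two initial paths with
$p^+=q^+$, exchange $pt$ with $qt$ for all $t$ and fix all other paths.
Two paths are in the same orbit if and only if they agree from some
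level on.

\begin{defi}
Measures are Borel, and are not assumed $\sigma$-finite or nonatomic. A
measure $\mu$ on $\Sigma_N$ is \emph{invariant} if it is preserved by
$\FC_N$, that is, if $\mu(pF)=\mu(qF)$ whenever $p^+=q^+$ and $F$ is
Borel. It is \emph{ergodic} if it is invariant and nonzero, and every
invariant Borel set is null or has null complement. A Borel set is
\emph{wandering} if it meets each orbit at most once and meets no
finite orbit. The measure is \emph{conservative} if all wandering sets
are null.
\end{defi}

\subsection{Finite measures and eigenvector sequences}

Let $\V_N$ be the set of nonzero sequences $\w=(\w_n)_{n\geq0}$ with
$\w_n\in[0,\infty)^{\A_n}$ and $\w_n=N_n\w_{n+1}$. These are the
\emph{eigenvector sequences} (of eigenvalue one). Since $N$ is reduced,
no $\w_n$ is the zero vector. We write $\Ext\V_N$ for those which lie
on extreme rays of the cone $\V_N\cup\{0\}$.

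\begin{lem}\label{l:finite}
The formula $\nu^N_\w([q]_N)=\w_n(q^+)$, for initial paths $q$ of
length $n$, defines a bijection $\w\mapsto\nu_\w^N$ from $\V_N$ to the
nonzero finite invariant measures on $\Sigma_N$. The measure
$\nu^N_\w$ is ergodic if and only if $\w\in\Ext\V_N$.
\end{lem}

\begin{proof}
The equation $\w_n=N_n\w_{n+1}$ says that the mass assigned to a
cylinder is the sum of the masses of its extensions by one edge. By
Kolmogorov's extension theorem, $\w$ determines a unique finite measure
$\mu$. If $p^+=q^+$, the finite measures $F\mapsto\mu(pF)$ and
$F\mapsto\mu(qF)$ agree on cylinders, so $\mu$ is invariant.
Conversely, for a nonzero finite invariant measure the mass of $[q]_N$
depends only on $q^+$, and this defines $\w\in\V_N$.

The bijection respects sums and positive multiples. If $\mu$ is not
ergodic, it is a sum of two mutually singular nonzero invariant
measures, so it is not extreme. Suppose $\mu$ is ergodic and
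$\mu=\mu'+\mu''$ with both terms invariant. The density $f=d\mu'/d\mu$
agrees almost everywhere with the invariant function
$\sup_{\gamma\in\FC_N}f\circ\gamma$, so it is almost everywhere
constant. Thus $\mu$ is extreme.
\end{proof}

\subsection{Adic towers}

Let $N\leq\wh M$. The \emph{adic tower} $\Sigma_{\wh M/N}$ is the set
of paths in $\Sigma_{\wh M}$ which lie in $N$ from some level on. As
$N$ is reduced, it is the union of the countably many translates
$\gamma\Sigma_N$, $\gamma\in\FC_{\wh M}$. For a measure $\nu$ on
$\Sigma_{\wh M}$ we write $\nu_N$ for its restriction to the closed set
$\Sigma_N$. If $\nu$ is invariant, so is $\nu_N$.

\begin{lem}[Tower measures]\label{l:tower}
Let $N\leq\wh M$, and let $\mu$ be an invariant measure on $\Sigma_N$.
\begin{enumerate}
\item[(i)] There is exactly one invariant measure $\wh\mu$ on
$\Sigma_{\wh M}$ which is carried by $\Sigma_{\wh M/N}$ and restricts
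to $\mu$. We call it the \emph{tower measure} of $\mu$.
\item[(ii)] $\wh\mu$ is ergodic if and only if $\mu$ is.
\item[(iii)] If all $\FC_N$-orbits are infinite, then $\wh\mu$ is
conservative if and only if $\mu$ is.
\item[(iv)] If $\nu$ is ergodic on $\Sigma_{\wh M}$ and
$\nu(\Sigma_N)>0$, then $\nu_N$ is ergodic and $\nu$ is its tower
measure.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $X_n$ be the set of paths which lie in $N$ from level $n$ on.
These sets increase from $X_0=\Sigma_N$ to the tower. Each $X_n$ is the
finite disjoint union of the sets $p\,\Sigma_N(p^+)$, where $p$ runs
over the initial paths of $\wh M$ of length $n$ ending at a vertex of
$N$. Define a measure $\mu_n$ carried by $X_n$ by
\begin{equation}\label{eq:mun}
\mu_n(pF)=\mu(qF),\qquad F\subseteq\Sigma_N(p^+)\text{ Borel},
\end{equation}
where $q$ is an initial path of $N$ with $q^+=p^+$. The choice of $q$
does not matter, since $\mu$ is invariant.

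If $e$ is an edge of $N$ from $p^+$ to $b$ and
$F\subseteq\Sigma_N(b)$, then $\mu_n$ and $\mu_{n+1}$ both give $peF$
the mass $\mu(qeF)$. So they agree on $X_n$, and the $\mu_n$ increase
to a measure $\wh\mu$ which is carried by the tower and restricts to
$\mu$. An exchange of initial paths of length $k$ preserves $\mu_n$ for
all $n\geq k$, so $\wh\mu$ is invariant. Every invariant extension of
$\mu$ satisfies \eqref{eq:mun} on each $X_n$, which gives uniqueness.

(ii) Let $E\subseteq\Sigma_{\wh M}$ be invariant and Borel. Its
intersection with the tower is the union of the translates of
$E\cap\Sigma_N$. Hence $\wh\mu(E)=0$ if and only if
$\mu(E\cap\Sigma_N)=0$, and likewise for the complement of $E$. The
sets $E\cap\Sigma_N$ are exactly the $\FC_N$-invariant Borel sets, as
one sees by taking for $E$ the union of the translates of such a set.

(iii) A wandering set for $\FC_N$ is wandering for $\FC_{\wh M}$.
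Conversely, if $W$ is wandering for $\FC_{\wh M}$ and $\wh\mu(W)>0$,
then some $\gamma W\cap\Sigma_N$ has positive measure. This set meets
each orbit at most once, so by the hypothesis it is wandering for
$\FC_N$.

(iv) The tower is invariant and not null, so it carries $\nu$. Apply
(i) and (ii).
\end{proof}

\section{The primitive components of a diagram}\label{s:components}

\subsection{Primitive subdiagrams}

We say that a vertex $a$ \emph{leads to} a vertex $b$ if there is a
path, possibly of length zero, from $a$ to $b$.

\begin{defi}\label{d:maximal}
A diagram $M$ is \emph{primitive} if each vertex leads, within $M$, to
all the vertices of some level, and hence of every later level.
Equivalently, for each $k$ some product $M_k\cdots M_n$ is strictly
positive.

A subdiagram is \emph{eventually contained} in another if all but
finitely many of its edges belong to the other. Two subdiagrams are
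\emph{eventually equal} if each is eventually contained in the other;
they then have the same tower. A primitive $M\leq\wh M$ is
\emph{maximal} if every primitive subdiagram which eventually contains
it is eventually equal to it. \emph{Eventually unique} means unique up
to eventual equality.
\end{defi}

\begin{lem}\label{l:dichotomy}
If $M$ is primitive, every orbit in $\Sigma_M$ is dense. A nonzero
invariant measure $\mu$ on $\Sigma_M$ is either positive and finite on
all nonempty open sets, or infinite on all of them.
\end{lem}

\begin{proof}
Given $y\in\Sigma_M$ and an initial path $p$, the vertex $p^+$ leads to
some $y(n)$, so the orbit of $y$ meets $[p]_M$. Thus the translates of
a nonempty open set $U$ cover $\Sigma_M$. A finite number $c$ of them
suffice, whence $\mu(U)\leq\mu(\Sigma_M)\leq c\,\mu(U)$.
\end{proof}

\subsection{The decomposition}

The \emph{past} of a path $x\in\Sigma_{\wh M}$ is the set of vertices
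\[
P(x)=\{a:\ a\text{ leads in $\wh M$ to $x(n)$ for some $n$}\}.
\]
Although we shall not need this, the orbit closure of $x$ consists of
the paths with all their vertices in $P(x)$. A vertex which leads to
$y(k)$ leads to every later $y(n)$. Therefore
\begin{equation}\label{eq:past}
y(n)\in P(x)\text{ for infinitely many }n
\quad\Longrightarrow\quad P(y)\subseteq P(x).
\end{equation}

\begin{theo}[Primitive components]\label{t:components}
Let $\wh M$ have finite rank $d$. There are primitive subdiagrams
$M^1,\dots,M^r$, with $r\leq d$, and a level $m$, such that:
\begin{enumerate}
\item[(i)] the towers $\Sigma_{\wh M/M^i}$ partition $\Sigma_{\wh M}$;
\item[(ii)] every path of $\wh M$ joining two vertices of $M^i$ of
level at least $m$ lies in $M^i$;
\item[(iii)] every primitive subdiagram is eventually contained in some
$M^i$, and it is maximal if and only if it is eventually equal to some
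$M^i$.
\end{enumerate}
\end{theo}

\begin{proof}
By \eqref{eq:past}, two paths with infinitely many common vertices have
the same past. In particular the past is constant on orbits. Also,
finitely many paths with different pasts pass through different
vertices at every sufficiently high level. So there are at most $d$
pasts. List them as $P_i=P(x^i)$, $1\leq i\leq r$.

If $P_i\not\subseteq P_j$, then $x^i(n)\notin P_j$ for all large $n$,
again by \eqref{eq:past}. Hence there is a level $m$ at which the
vertices $v_i=x^i(m)$ satisfy, for all $i$ and $j$,
\begin{equation}\label{eq:vertex}
v_i\in P_j\quad\Longrightarrow\quad P_i\subseteq P_j.
\end{equation}
\emph{Let $M^i$ be the union of the first $m$ edges of $x^i$ and of all
finite paths from $v_i$ to vertices of $P_i$.} Each such path can be
continued until it meets $x^i$, and then along $x^i$, so $M^i$ is
reduced. Its vertices all lie in $P_i$, and its only vertex of level
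$m$ is $v_i$. Property (ii) is immediate from the definition.

To prove (i) we show that
\begin{equation}\label{eq:tower}
\Sigma_{\wh M/M^i}=\{y:P(y)=P_i\}.
\end{equation}
If $y\in\Sigma_{M^i}$, then $P(y)\subseteq P_i$ by \eqref{eq:past}.
Also $v_i=y(m)\in P(y)$, so $P_i\subseteq P(y)$ by \eqref{eq:vertex}.
Thus $P(y)=P_i$ on $\Sigma_{M^i}$, and so on its tower. Conversely, if
$P(y)=P_i$, then $v_i$ leads to some $y(n)$ and all the vertices of $y$
are in $P_i$. So $y$ lies in $M^i$ from level $n$ on.

Next, $M^i$ is primitive. Let $a$ be one of its vertices. We may assume
that $a$ has level at least $m$, since the earlier vertices lead to
$v_i$. By \eqref{eq:tower}, $a\in P(y)$ for every $y\in\Sigma_{M^i}$.
So the increasing open sets
\[
\{y\in\Sigma_{M^i}:\ a\text{ leads to }y(n)\},\qquad n\geq m,
\]
cover $\Sigma_{M^i}$, and by compactness one of them is the whole
space. For that $n$, the vertex $a$ leads to every vertex of $M^i$ of
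level $n$, and by (ii) it does so within $M^i$.

For (iii), let $N$ be primitive, choose $y\in\Sigma_N$, and let
$P(y)=P_i$. Every vertex of $N$ leads to a vertex of $y$, so it lies in
$P_i$. Moreover $v_i$ leads to some $y(n)$, and through it to all
vertices of $N$ of high enough level. Hence $N$ is eventually contained
in $M^i$. If $N$ is maximal, it is therefore eventually equal to $M^i$.
Conversely, suppose some $M^j$ is eventually contained in $N$. Then the
tower of $M^j$ lies in that of $M^i$, so $j=i$ by (i), and $N$ is
eventually equal to $M^j$. Thus each $M^j$ is maximal, as is any
primitive subdiagram eventually equal to it.
\end{proof}

\section{Distinguished eigenvector sequences}\label{s:dist}

The following definition is that of \cite[\S 4]{FT}.

\begin{defi}
Let $N\leq\wh M$ and $\w\in\V_N$. Extend each $\w_n$ by zero to all the
vertices of $\wh M$ of level $n$. The sequence $\w$ is
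\emph{$\wh M/N$-distinguished} if for every $k\geq0$ the limit
\[
\iota_{\wh M}(\w)_k
=\lim_{n\to\infty}\wh M_k\wh M_{k+1}\cdots\wh M_{n-1}\w_n
\]
exists and has finite entries.
\end{defi}

\begin{prop}\label{p:dist}
Let $N\leq\wh M$ and $\w\in\V_N$. The tower measure of $\nu_\w^N$ is
finite if and only if $\w$ is $\wh M/N$-distinguished. In that case its
eigenvector sequence is $\iota_{\wh M}(\w)$.
\end{prop}

\begin{proof}
Put $\mu=\nu^N_\w$, and let $p$ be an initial path of $\wh M$ of length
$k$. By \eqref{eq:mun}, each continuation of $p$ to a vertex $b$ of
level $n>k$ defines a cylinder of $\mu_n$-measure $\w_n(b)$. Summing
over the continuations gives
\[
(\wh M_k\cdots\wh M_{n-1}\w_n)(p^+)=\mu_n([p]_{\wh M})
\ \nearrow\ \wh\mu([p]_{\wh M}).
\]
Every vertex is of the form $p^+$, and $\wh\mu$ is finite if and only
if it is finite on all cylinders. Both assertions follow.
\end{proof}

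\section{The classification of invariant measures}\label{s:main}

\subsection{The general case}

The four parts below correspond to those of \cite[Theorem 5.3]{FT}.

\begin{theo}[Measure classification; Fisher and Talet]\label{t:main}
Let $\wh M$ be a Bratteli diagram of finite rank, and let $\nu$ be an
ergodic measure on $\Sigma_{\wh M}$.
\begin{enumerate}
\item[(i)] There is an eventually unique maximal primitive
$M\leq\wh M$ with $\nu(\Sigma_M)>0$. The restriction $\nu_M$ is
ergodic, and $\nu$ is its tower measure. Either $\nu_M$ is positive and
finite on all nonempty open subsets of $\Sigma_M$, or it is infinite on
all of them.

Let $M$ run over any set of representatives, up to eventual equality,
of the maximal primitive subdiagrams. Then $\mu\mapsto\wh\mu$ is a
bijection from the ergodic measures on the spaces $\Sigma_M$ to the
ergodic measures on $\Sigma_{\wh M}$. Those on $\Sigma_M$ correspond to
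those carried by $\Sigma_{\wh M/M}$.

Unless $\Sigma_M$ is a finite set and its tower an infinite set, $\nu$
is conservative if and only if $\nu_M$ is.

\item[(ii)] For $M$ as in \textup{(i)}, the following are equivalent:
\begin{enumerate}
\item[(a)] $0<\nu(U)<\infty$ for some open $U\subseteq\Sigma_{\wh M}$;
\item[(b)] $\nu_M$ is finite;
\item[(c)] $\nu_M=\nu^M_\w$ for some $\w\in\Ext\V_M$.
\end{enumerate}
When they hold, $\nu$ is finite if and only if $\w$ is
$\wh M/M$-distinguished, if and only if $\nu$ is the measure with
eigenvector sequence $\iota_{\wh M}(\w)$.

\item[(iii)] Let $M'\leq\wh M$ be any subdiagram with
$0<\nu(\Sigma_{M'})<\infty$. Then $\nu_{M'}$ is ergodic, and equals
$\nu^{M'}_{\w'}$ for a unique $\w'\in\Ext\V_{M'}$. There is an
eventually unique maximal primitive subdiagram $M$ of $M'$ with
$\nu(\Sigma_M)>0$. It satisfies $\nu_M=\nu_\w^M$, where
$\w\in\Ext\V_M$ and $\w'=\iota_{M'}(\w)$. The measure $\nu$ is the
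tower measure both of $\nu_{M'}$ and of $\nu_M$. It is finite if and
only if $\w'$ is $\wh M/M'$-distinguished, if and only if $\w$ is
$\wh M/M$-distinguished.

\item[(iv)] Let $M'\leq\wh M$ with $\nu(\Sigma_{M'})=\infty$. Then
$\nu_{M'}$ is ergodic with tower measure $\nu$, and
\textup{(i)--(iii)} hold for $M'$ and $\nu_{M'}$. In particular there
is an eventually unique maximal primitive subdiagram $M$ of $M'$ with
$\nu(\Sigma_M)>0$. If $\nu$ is positive and finite on $\Sigma_N$, where
$N$ is $M$ or a further subdiagram, then $\nu$ is the tower measure of
$\nu_N=\nu^N_\w$, with $\w\in\Ext\V_N$ neither $M'/N$- nor
$\wh M/N$-distinguished.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By Theorem \ref{t:components}, the towers over the maximal
primitive subdiagrams form a finite partition into invariant Borel
sets, and two such subdiagrams have the same tower exactly when they
are eventually equal. Exactly one of these towers has positive measure,
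by ergodicity. A tower has positive measure if and only if its base
does, being a countable union of translates of the base. This gives the
existence and eventual uniqueness of $M$. The properties of $\nu_M$ are
Lemmas \ref{l:tower}(iv) and \ref{l:dichotomy}. The bijection follows
from Lemma \ref{l:tower}(i) and (ii), applied to each tower.

If $\Sigma_M$ is infinite, its orbits are dense and hence infinite, so
the claim on conservativity is Lemma \ref{l:tower}(iii). If the tower
is a finite set, both measures are carried by finite orbits, and both
are conservative.

(ii) Assume (a). Then $U$ meets the tower, so some translate $\gamma U$
meets $\Sigma_M$. The intersection is a nonempty open subset of
$\Sigma_M$ of finite measure, and Lemma \ref{l:dichotomy} gives (b).

Assume (b). As $M$ is eventually equal to some $M^i$, it has property
(ii) of Theorem \ref{t:components} for a large enough $m$. Let $q$ be
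an initial path of $M$ of length $m$. A path in $[q]_{\wh M}$ which
lies in $M$ from some level on then lies entirely in $M$. Since the
tower carries $\nu$, we get $\nu([q]_{\wh M})=\nu_M([q]_M)$. This is
positive and finite by Lemma \ref{l:dichotomy}, which gives (a).

The equivalence of (b) and (c) is Lemma \ref{l:finite}, since $\nu_M$
is ergodic. The last assertion is Proposition \ref{p:dist}.

(iii) Lemmas \ref{l:tower}(iv) and \ref{l:finite} show that $\nu_{M'}$
is ergodic and provide $\w'$. The diagram $M'$ has finite rank, so (i)
and (ii) apply to $M'$ and the finite measure $\nu_{M'}$. They provide
$M$ and $\w$, with $\w'=\iota_{M'}(\w)$. Now apply Lemma
\ref{l:tower}(iv) and Proposition \ref{p:dist} to each of the
subdiagrams $M'$ and $M$ of $\wh M$.

(iv) By Lemma \ref{l:tower}(iv), $\nu_{M'}$ is ergodic with tower
measure $\nu$, so (i)--(iii) apply to it. Since $\nu_{M'}$ and $\nu$
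are both infinite, the last assertion is (iii) for $N\leq M'$ and for
$N\leq\wh M$.
\end{proof}

\begin{rem}
Finite rank entered only through Theorem \ref{t:components}. Hence
(iii) and (iv) remain true when $\wh M$ has infinite rank, provided
that $M'$ has finite rank.
\end{rem}

\subsection{Examples}

\begin{exam}[The Integer Cantor Set]
Take $M'_n=[2]$ and $\wh M_n=[3]$, as in the Introduction, with
$\w'_n=2^{-n}$. Since $3^{n-k}2^{-n}\to\infty$, the sequence $\w'$ is
not distinguished, and the tower measure is infinite. As $\wh M$ is
primitive, Lemma \ref{l:dichotomy} shows that it is infinite on every
nonempty open set.
\end{exam}

\begin{exam}[The two provisos]\label{ex:degenerate}
Let $\wh M_n=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$,
with vertices $a_n,b_n$. The paths which meet some $b_n$ form one
infinite orbit. Let $\nu$ be counting measure on this orbit; it is
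ergodic. Let $N^k$ be the primitive subdiagram obtained by deleting the
vertices $a_n$ with $n\geq k$.

A primitive subdiagram of positive measure contains some $b_n$, and
hence only finitely many $a_n$. So it lies in one of the strictly
increasing diagrams $N^k$, and cannot be maximal for literal inclusion.
This is why maximality must be read as in Definition \ref{d:maximal}.
On the other hand, in any diagram of finite rank, a primitive $N$ which
is maximal for inclusion is also maximal in our sense. Indeed some
$N\cup M^i$ is eventually equal to $M^i$, hence primitive, hence equal
to $N$.

In the example each $\Sigma_{N^k}$ is finite, so $\nu_{N^k}$ is
conservative. But $\nu$ is not, since its atoms are wandering. The same
happens whenever $M$ is primitive, $\Sigma_M$ is finite and the tower
is infinite, for the tower is then a single infinite orbit. So the case
excluded in Theorem \ref{t:main}(i) is exactly the one where the
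equivalence fails. This exception is not mentioned in
\cite[Theorem 5.3]{FT}, but the argument for conservativity in
\cite[\S 2]{FT} also relies on the orbits of the base being infinite.
\end{exam}

\section{Appendix: Triangular form and the Frobenius--Victory theorem}

We keep the notation of Theorem \ref{t:components} and its proof.
Versions of the two statements below serve as tools in
\cite[\S\S 3, 4]{FT}; for the first see also
\cite[Theorem 2.6]{BKMS13}.

\begin{cor}[Block triangular form]
The vertices of $\wh M$ can be partitioned into sets
$Q_1,B_1,\dots,Q_r,B_r$, with the $Q_i$ possibly empty, so that:
\begin{enumerate}
\item[(i)] no edge goes from one of these sets to an earlier one;
\item[(ii)] $B_i$, with the edges joining its vertices, is the part of
$M^i$ from level $m$ on;
\item[(iii)] $Q_i$ contains no infinite path.
\end{enumerate}
\end{cor}

\begin{proof}
Number the pasts so that $P_i\subseteq P_j$ implies $i\leq j$. The
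function $h(a)=\min\{i:a\in P_i\}$ is defined on all vertices and does
not decrease along edges. Let $B_i$ be the set of vertices of $P_i$ to
which $v_i$ leads. By \eqref{eq:vertex}, $h=i$ on $B_i$. Put
$Q_i=h^{-1}(i)\setminus B_i$. An edge from $B_i$ to $h^{-1}(i)$ belongs
to $M^i$ and ends in $B_i$, which gives (i) and (ii). Every infinite
path enters some $B_j$, by Theorem \ref{t:components}(i), which gives
(iii).
\end{proof}

\begin{cor}[Frobenius--Victory theorem for diagrams]
Each $\wh\w\in\V_{\wh M}$ has a unique expression
\[
\wh\w=\iota_{\wh M}(\w^1)+\dots+\iota_{\wh M}(\w^r)
\]
in which each $\w^i$ is zero or an $\wh M/M^i$-distinguished element of
$\V_{M^i}$. It is extreme if and only if exactly one $\w^i$ is nonzero
and that one belongs to $\Ext\V_{M^i}$.
\end{cor}

\begin{proof}
The finite measure defined by $\wh\w$ is in exactly one way a sum of
invariant measures carried by the $r$ towers. By Lemma \ref{l:tower},
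Lemma \ref{l:finite} and Proposition \ref{p:dist}, the nonzero finite
invariant measures on the $i$th tower correspond bijectively, through
$\iota_{\wh M}$, to the distinguished elements of $\V_{M^i}$, and the
ergodic ones to those in $\Ext\V_{M^i}$. The sum is ergodic exactly
when it has a single nonzero term and that term is ergodic.
\end{proof}

\end{document}
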